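\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\I}{{\mathcal{I}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\title{Special birational transformations in high dimension are quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that special birational transformations of projective spaces defined by forms of degree at least three exist only in bounded dimension, whatever the codimension of the base locus and the factorial target. This follows from a new criterion for a smooth projective variety to be a complete intersection.
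\end{abstract}

\maketitle

\section*{Introduction}

A \emph{special} birational transformation is a birational map from a complex projective space to a mildly singular factorial variety whose base scheme is smooth and connected. The systematic study of these maps began with Crauder and Katz \cite{CK89,CK91} and with Ein and Shepherd-Barron \cite{ESB89}, who dealt with Cremona transformations. Alzati and Sierra \cite{AS16} allowed any prime Fano manifold as target, and settled the cases where the base locus has dimension at most two or codimension two. Staglian\`o \cite{Sta19,Sta20} classified the transformations into a factorial complete intersection with base locus of dimension at most three.

Quadratic special transformations exist in arbitrarily high dimension \cite{Sem31,FH18}. The known examples of higher degree are sporadic, but the numerical conditions leave infinitely many cases open. Here we show that all but finitely many of these cases are empty.

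\begin{theorem}\label{thm special}
There is an absolute constant $n_0$ such that every special birational transformation $\PP^n\dashrightarrow\ZZ$ into a factorial variety, with $n\geq n_0$, is quadratic. Hence the non-quadratic special birational transformations, of all dimensions and with all targets, form a bounded family.
\end{theorem}

The problem is tied to Hartshorne's conjecture \cite{Har74}, which predicts that a smooth subvariety of codimension $c$ in $\PP^n$ is a complete intersection if $n>3c$. In \cite{CK91} this conjecture is assumed in order to restrict the possible special Cremona transformations. It does not cover all the cases of Theorem~\ref{thm special}: cubic transformations are numerically allowed for $n=3c-3$ and every $c$, the case $c=3$ being the main subject of \cite{Sta20}. We use instead the following unconditional result.

\begin{theorem}\label{thm ci}
There is an absolute constant $n_0$ with the following property. Let $X\subset\PP^n$, $n\geq n_0$, be a smooth connected variety of codimension $c$, cut out scheme-theoretically by forms of degree at most $d$, where $d\geq3$. If
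\[
n\geq d\,(c-1),
\]
then $X$ is a complete intersection.
\end{theorem}

The inequality in Theorem~\ref{thm ci} is the natural condition ensuring that the blow-up of $\PP^n$ along $X$ is a Fano manifold. The statement is false for $d=2$, and it is false for small $n$; see Section~\ref{sec examples}. We do not compute $n_0$, and we do not classify the transformations that remain.

The closest earlier criterion is that of Bertram, Ein and Lazarsfeld \cite{BEL91}, which builds on Faltings' work \cite{Fal81} and requires $n\geq 2dc$. It does not reach the base loci with $n=d(c-1)$. Ionescu and Russo \cite{IR13} proved Hartshorne's conjecture for varieties cut out by quadrics. In the theorems of \cite{BV74,ESS21,Fed26} the dimension has to be large with respect to $\deg X$, whereas for us $\deg X$ may be exponential in $n$. The case $c=2$ of Theorem~\ref{thm ci} is known; see \cite{Ran83} and \cite[Corollary~3.11]{EFG08}.

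Our proof has three stages. We factor the Chern class of the normal bundle numerically, we produce equations by Riemann--Roch and Kodaira vanishing, and we show that these equations are transversal along $X$. This plan, and the argument for the second stage, are those of Fedorov's proof of the Barth--Ionescu conjecture \cite{Fed26}. There the first and third stages rest on the flag bundle of the normal bundle being Fano, which our hypothesis does not provide. For the first stage we play positivity against the Schwarzenberger integrality conditions, as is classical in codimension two, and we go beyond the Barth--Larsen range by a denominator estimate in the spirit of Adams \cite{Ada61}. For the third stage we adapt Ran's count of multisecant lines through a point \cite{Ran83}.

Section~\ref{sec general} collects what we need about special birational transformations. Section~\ref{sec chern} determines the numerical invariants of a variety as in Theorem~\ref{thm ci}, and Section~\ref{sec secants} bounds the singularities of its equations. The two theorems are proved in Section~\ref{sec proofs}, and Section~\ref{sec examples} contains examples.

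\section{Preliminaries on special birational transformations}\label{sec general}

We work over $\mathbb{C}$, and varieties are irreducible and reduced. We follow the conventions of \cite[Section~1]{Sta20}, except that $c$ always denotes a codimension. Let $\varphi:\PP^n\dashrightarrow\ZZ\subseteq\PP^N$ be a birational map to a non-degenerate, locally factorial projective variety. It is \emph{special} if its base scheme $\B$ is smooth and connected, and the singular locus of $\ZZ$ is a proper subset of the base locus $\B'$ of $\varphi^{-1}$.

Let $\widetilde{\PP^n}$ be the blow-up along $\B$, with exceptional divisor $E$, and let $\pi':\widetilde{\PP^n}\to\ZZ$ be the induced morphism. Let $H$ and $H'$ be the pull-backs of the hyperplane classes of $\PP^n$ and $\ZZ$.

\begin{proposition}[{\cite[Proposition~1.2 and its proof]{Sta20}, after \cite{ESB89}}]\label{prop known}
Let $\varphi$ be special, and let $c$ be the codimension of $\B$. The exceptional locus of $\pi'$ is a prime divisor $E'$ with image $\B'$, and there are positive integers $d_1,d_2$ such that
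\[
H'=d_1H-E,\qquad H=d_2H'-E',\qquad \dim\B'=d_1(c-1)-2 .
\]
\end{proposition}

The pair $(d_1,d_2)$ is the \emph{type} of $\varphi$. The ideal sheaf of $\B$ is generated by forms of degree $d_1\geq2$, and $\varphi$ is \emph{quadratic} if $d_1=2$. Since $\dim\B'\leq n-2$, we have
\begin{equation}\label{eq fano}
n\geq d_1(c-1).
\end{equation}

\begin{lemma}\label{lem not ci}
If $\varphi$ is special and $d_1\geq3$, then $\B$ is not a complete intersection.
\end{lemma}

\begin{proof}
Suppose that $\B$ is a complete intersection of type $(a_1,\ldots,a_c)$. By \eqref{eq fano} it has positive dimension. The twisted conormal bundle $\bigoplus\O_{\B}(d_1-a_i)$ is globally generated, so $a_i\leq d_1$ for all $i$. Not all the $a_i$ equal $d_1$, since otherwise the image of $\varphi$ would have dimension less than $c$.

Take one of the $c$ equations, of degree $a<d_1$. The strict transform $D$ of its zero locus has class $aH-E=H'-(d_1-a)H$. Hence
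\[
0\leq D\cdot H'^{\,n-1}=\bigl(1-(d_1-a)d_2\bigr)\deg\ZZ .
\]
This number must be zero, so $D$ is supported on $E'$. Two of the equations cannot have a common factor, so exactly one has degree less than $d_1$. The forms of degree $d_1$ through $\B$ therefore cut on $E'$ a linear system of dimension at most $c-2$. This gives $d_1(c-1)-2\leq c-2$, which is impossible for $d_1\geq3$ and $c\geq2$.
\end{proof}

\section{Numerical invariants of the base locus}\label{sec chern}

In this section and the next, $X\subset\PP^n$ is a smooth variety of dimension $r$ and codimension $c\geq2$ such that
\begin{equation}\label{eq hyp}
\I_X(d)\text{ is globally generated},\qquad d\geq3,\qquad n\geq d(c-1).
\end{equation}
We assume $n\geq63$ and put $m=\lfloor (r-c)/2\rfloor$. Then
\begin{equation}\label{eq sizes}
c\leq n/3+1,\qquad m\geq n/7,\qquad cd\leq 2n\leq14m,\qquad \deg X\leq d^{\,c}.
\end{equation}

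Let $h$ be the hyperplane class. The degree of a cycle class of dimension $t$ is its intersection number with $h^t$. Let $\N$ be the normal bundle of $X$ and put $\E=\N(-1)$. Both $\E$ and $\E^\vee(d-1)=\N^\vee(d)$ are globally generated. We write $c_j$, $s_j$ and $p_j$ for the elementary, complete and power sum symmetric functions of the Chern roots of $\E$. Thus $p_j=j!\ch_j(\E)$ and $p_0=c$. The $j$-th elementary symmetric function of a list of numbers is denoted by $\sigma_j$.

We begin with an upper bound and two integrality statements.

\begin{lemma}\label{lem bounds}
Let $T\subseteq X$ be a subvariety and let $0\leq j\leq\dim T$.
\begin{enumerate}[(i)]
\item The class $c_j\cap[T]$ is represented by an effective cycle of degree at most $\binom cj d^j\deg T$.
\item For every $R\geq2d$ we have $|\deg(p_j\cap[T])|\leq c\,e^{3cd/R}R^j\deg T$.
\end{enumerate}
\end{lemma}

\begin{proof}
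The classes $c_j\cap[T]$ and $s_j\cap[T]$ are effective because $\E$ is globally generated \cite[Example~12.1.7]{Ful84}. To bound their degrees we may cut by general hyperplanes and assume $\dim T=j$. Note that $\E$ is a subbundle of a direct sum of copies of $\O(d-1)$.

For (i) we may assume $j\leq c$. A general section of $\E\boxtimes\O(1)$ on $T\times\PP^{c-j}$ vanishes at exactly $\int_Tc_j$ points. These are the common zeros of some sections of $\O(d-1)\boxtimes\O(1)$. By B\'ezout's theorem there are at most $\binom cj(d-1)^j\deg T$ of them.

For (ii), a general projection gives an injection of sheaves $\E|_T\to\O_T(d-1)^{\oplus c}$. Both bundles are nef. Comparing the sections of their symmetric powers and using asymptotic Riemann--Roch, we get
\[
0\leq\int_Ts_j\leq\binom{c+j-1}{j}d^j\deg T .
\]
For $j\geq1$ we have $p_j=\sum_{i=1}^{j}(-1)^{i-1}i\,s_{j-i}\,c_i$, and only the terms with $i\leq c$ contribute. Apply the bound for $s_{j-i}$ to the effective cycles in (i). It follows that $|\int_Tp_j|$ is at most $c\deg T$ times the coefficient of $z^j$ in
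$\bigl((1+dz)/(1-dz)\bigr)^c$. This series has non-negative coefficients, and its value at $z=1/R$ is at most $e^{3cd/R}$.
\end{proof}

The Barth--Larsen theorem \cite{Lar73} states that $\pi_i(\PP^n,X)=0$ for $i\leq r-c+1$. Hence $H^{2j}(X,\mathbb{Z})=\mathbb{Z}h^j$ for $j\leq m$, and $\mathrm{Pic}(X)=\mathbb{Z}h$. We define a linear form $\Lambda$ on the rational polynomials of degree at most $m$ by
\[
p_j=\Lambda(x^j)\,h^j\qquad(0\leq j\leq m).
\]

\begin{lemma}[Schwarzenberger conditions]\label{lem schw}
There are integers $\nu_l$, almost all zero, such that $\Lambda(f)=\sum_{l\in\mathbb{Z}}\nu_lf(l)$ whenever $\deg f\leq m$. In particular, $\Lambda(f)\in\mathbb{Z}$ if $f$ is integer-valued.
\end{lemma}

\begin{proof}
The inclusion of a linear subspace $\PP^m\subset\PP^n$ is homotopic to a continuous map $\PP^m\to X$. In topological $K$-theory, the pull-back of $\E$ to $\PP^m$ has the form $\sum\nu_l[\O(l)]$. Now take Chern characters.
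\end{proof}

\begin{lemma}\label{lem gap}
There is an absolute constant $\kappa$ with the following property. Let $\xi\in K^0(X)$ satisfy $\ch_i(\xi)=0$ in rational cohomology for all $i\leq m$. Let $T\subseteq X$ be a subvariety of dimension $j>m$. Then $j!\int_T\ch_j(\xi)$ is either zero or at least $m!\,e^{-\kappa n}$ in absolute value.
\end{lemma}

\begin{proof}
Put $u=j-m-1$ and $w=\int_T\ch_j(\xi)$, and let $\psi^k$ be the Adams operations. By Riemann--Roch,
\[
\chi(X,\psi^k\xi\cdot[\O_T])=k^{m+1}g(k)\qquad(k\geq1),
\]
where $g$ is a rational polynomial of degree at most $u$ whose coefficient of $k^u$ is $w$. The left-hand side is an integer.

Fix a prime $q$, and let $1=k_0<\dots<k_u$ be the first $u+1$ positive integers prime to $q$. Each $g(k_i)$ is $q$-integral, and Lagrange interpolation gives
\[
w=\sum_{i=0}^u\frac{g(k_i)}{\prod_{l\neq i}(k_i-k_l)}.
\]
The $i$-th denominator divides $(k_i-1)!\,(k_u-k_i)!$, and hence divides $(k_u-1)!$. Also $k_u-1=u+\lfloor u/(q-1)\rfloor$. So the exponent of $q$ in the denominator of $w$ is at most $uq/(q-1)^2$, and it is zero if $q>u+1$. By Mertens' estimate $\sum_{q\leq y}(\log q)/q=\log y+O(1)$, the logarithm of the denominator of $w$ is at most
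\[
u\log(u+1)+O(u)\leq\log u!+\kappa n .
\]
We conclude because $j!/u!\geq m!$.
\end{proof}

\begin{proposition}\label{prop chern}
There is an absolute constant $n_0$ such that, if $X$ satisfies \eqref{eq hyp} and $n\geq n_0$, then there are integers $1\leq a_1,\ldots,a_c\leq d$ with the following properties.
\begin{enumerate}[(i)]
\item For every subvariety $T\subseteq X$ of degree at most $d^{4n}$ and every $j\leq\dim T$,
\[
\deg(c_j(\N)\cap[T])=\sigma_j(a_1,\ldots,a_c)\deg T .
\]
\item $X$ has the Hilbert polynomial of a complete intersection of type $(a_1,\ldots,a_c)$. Moreover $\deg X=\prod a_i$ and $\omega_X\simeq\O_X(\sum a_i-n-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to find integers $\alpha_1,\ldots,\alpha_c$ such that
\begin{equation}\label{eq goal}
\deg(c_j\cap[T])=\sigma_j(\alpha_1,\ldots,\alpha_c)\deg T
\qquad(\deg T\leq d^{4n},\ j\leq\dim T).
\end{equation}
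Indeed, (i) then holds with $a_i=\alpha_i+1$. By global generation, the polynomials $\prod(1+(a_i-1)z)$ and $\prod(1+(d-a_i)z)$ have non-negative coefficients, so they have no positive root. This gives $1\leq a_i\leq d$. The self-intersection formula $c_c(\N)=(\deg X)h^c$ gives $\deg X=\prod a_i$, and adjunction gives $\omega_X$.

For the Hilbert polynomial, consider a monomial in the $c_j$ of weight at most $r$. Its factors with $j\leq m$ equal $\sigma_j(\alpha)h^j$ in cohomology. By \eqref{eq sizes} there are at most six other factors. Capping these successively with $[X]$ produces effective cycles of degree at most $(1+d)^{6c}d^{\,c}\leq d^{9c}\leq d^{4n}$, by Lemma~\ref{lem bounds}(i). So \eqref{eq goal} applies at each step. Thus all the intersection numbers of $h$ and the Chern classes of $X$ are those of a smooth complete intersection of type $(a_1,\ldots,a_c)$, and (ii) follows from Riemann--Roch.

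We prove \eqref{eq goal} in three cases. The absolute constant $c_0$ is chosen in the first one.

\medskip\noindent\emph{Case 1: $c\geq c_0$.}
Fix $0<\eta<1/8$ so small that
\begin{equation}\label{eq eta}
e^{2\eta m}\binom{m+2R}{2R}<2^{m/4}\qquad\text{for all positive integers $m,R$ with }R\leq\eta m .
\end{equation}
This is possible because the binomial coefficient is at most $\bigl(e+e/(2\eta)\bigr)^{2\eta m}$. Put $R=\max\{2d,\lceil42/\eta\rceil\}$. By \eqref{eq sizes} we have $3cd/R\leq\eta m$, and we can choose $c_0$ so that $c\geq c_0$ implies $R\leq\eta m$ and $c\leq e^{\eta m}$. Lemma~\ref{lem bounds}(ii) now gives $|\Lambda(x^j)|\leq e^{2\eta m}R^j$. Therefore
\begin{equation}\label{eq product}
\Bigl|\Lambda\Bigl(\prod_{i=1}^k(x-t_i)\Bigr)\Bigr|\leq e^{2\eta m}\prod_{i=1}^k(R+|t_i|)\qquad(k\leq m,\ t_i\in\mathbb{Z}).
\end{equation}

We first show that $\Lambda$ is a combination of evaluations at integers of absolute value at most $2R$. Let $t_1,t_2,\ldots$ be the sequence $0,1,-1,2,-2,\ldots$, and put $f_k=\prod_{i\leq k}(x-t_i)/k!$. This polynomial is integer-valued, since its roots are $k$ consecutive integers. As $|t_i|\leq i/2$, we get from \eqref{eq product} and \eqref{eq eta} that
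\[
|\Lambda(f_k)|\leq e^{2\eta m}\,2^{-k}\binom{k+2R}{2R}<2^{m/4-k}.
\]
Put $K=\lfloor m/4\rfloor$, so that $m/4\leq2K\leq m/2$. By Lemma~\ref{lem schw}, $\Lambda(f_k)=0$ for $2K<k\leq m$. These $f_k$ span the polynomials of degree at most $m$ that vanish at $-K,\ldots,K$. Hence
\[
\Lambda(f)=\sum_{|l|\leq K}\mu_lf(l),\qquad\text{where}\quad
\mu_l=\Lambda(g_l),\quad g_l=\prod_{|t|\leq K,\ t\neq l}\frac{x-t}{l-t}.
\]
Each $g_l$ is integer-valued, so $\mu_l\in\mathbb{Z}$. Its denominator has absolute value $(K+l)!\,(K-l)!\geq K!^2$. For $0\leq j\leq2K$ we deduce
\[
|\mu_l\,l^j|=|\Lambda(x^jg_l)|\leq e^{2\eta m}\binom{K+R}{R}^2R^j<2^{m/4}R^j .
\]
Taking $j=0$ gives $|\mu_l|<2^{m/4}$. Taking $j=2K$ shows that $\mu_l=0$ for $|l|>2R$.

Define
\[
\xi=[\E]-\sum_{|l|\leq2R}\mu_l[\O_X(l)],\qquad
\gamma(z)=\prod_{|l|\leq2R}(1+lz)^{\mu_l}=\sum_{j\geq0}\gamma_jz^j .
\]
Then $\ch_i(\xi)=0$ for $i\leq m$. We claim that, for $n$ large,
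\begin{equation}\label{eq claim}
\deg(c_j\cap[T])=\gamma_j\deg T\qquad\bigl(\deg T\leq d^{4n},\ j\leq\min\{\dim T,\,c+4R\}\bigr).
\end{equation}
This is clear if $c+4R\leq m$. Otherwise $c>m/2$, so $d<28$ by \eqref{eq sizes}, and $R$ is bounded by an absolute constant. Let $T'\subseteq X$ be a subvariety of dimension $i$ and degree at most $(1+d)^cd^{4n}$. By Lemma~\ref{lem bounds}(ii) and the bound on the $\mu_l$, we have $|i!\int_{T'}\ch_i(\xi)|\leq A^n$ for an absolute constant $A$. Since $m\geq n/7$, this is less than $m!\,e^{-\kappa n}$ for $n$ large, so the integral vanishes by Lemma~\ref{lem gap}. Cutting by hyperplanes, we obtain
\[
\deg(p_i\cap[T'])=\Bigl(\sum_l\mu_l\,l^i\Bigr)\deg T'
\]
for all $T'$ satisfying the same degree bound and all $i\leq\dim T'$. By Lemma~\ref{lem bounds}(i), this applies to the components of a cycle representing $c_{j-i}\cap[T]$. Newton's identity $jc_j=\sum_{i=1}^j(-1)^{i-1}p_ic_{j-i}$ now gives \eqref{eq claim} by induction on $j$.

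We have $c+4R\leq c+m\leq r$. Since $\E$ has rank $c$, \eqref{eq claim} with $T=X$ shows that $\gamma_j=0$ for $c<j\leq c+4R$. The series $\gamma$ satisfies a differential equation $D\gamma'=P\gamma$, where $D=\prod_{0<|l|\leq2R}(1+lz)$ and $P$ is a polynomial of degree less than $4R$. Put $\bar\gamma=\sum_{j\leq c}\gamma_jz^j$. The polynomial $D\bar\gamma'-P\bar\gamma$ has degree less than $c+4R$ and is divisible by $z^{c+4R}$, so it is zero. As $\bar\gamma(0)=\gamma(0)=1$, we get $\gamma=\bar\gamma$.

Thus $\gamma$ is a polynomial of degree at most $c$. By its definition it then equals $\prod_{i=1}^c(1+\alpha_iz)$ for some integers $\alpha_i$, and \eqref{eq goal} follows.

\medskip
There remain finitely many values of $c$, so we may fix $c$ and let $n$ be large. Then $c\leq m$, and in cohomology we can write
\[
c(\E)=\prod_{i=1}^c(1+\alpha_ih),
\]
where the $\alpha_i$ are the roots of a monic polynomial with integer coefficients. We have $\Lambda(f)=\sum_if(\alpha_i)$. Lemma~\ref{lem bounds}(i) gives $|\sigma_j(\alpha)|\leq(cd)^j$, so $|\alpha_i|\leq2cd\leq4n$. We must show that the $\alpha_i$ are integers.

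\medskip\noindent\emph{Case 2: $4\leq c<c_0$.}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Passing to a subsequence, we may assume that $\alpha_i/n\to\beta_i$ and $d/n\to\theta\leq1/3$. The Schur classes of a globally generated bundle are non-negative \cite[Example~12.1.7]{Ful84}. Applying this to $\E$ and $\E^\vee(d-1)$ and passing to the limit, we see that every Schur polynomial is non-negative at $(\beta_i)$ and at $(\theta-\beta_i)$.

By \cite{ASW52}, a real polynomial has only real non-positive roots if all the minors of the infinite Toeplitz matrix of its coefficients are non-negative. For $\prod(1+\beta_iz)$ these minors are skew Schur polynomials in the $\beta_i$, hence sums of Schur polynomials. So the $\beta_i$ are real and non-negative, and the same holds for the $\theta-\beta_i$. Thus $\beta_i\in[0,1/3]$.

Put $k=m-c+1$, $t=\lfloor n/12\rfloor$ and $f(x)=\binom{x+t}{k}$. Then $(\alpha_i+t)/k$ tends to $\tau_i=2\beta_i+1/6\in[1/6,5/6]$. Stirling's formula gives
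\[
\limsup\frac1k\log|f(\alpha_i)|\leq1+\int_0^1\log|\tau_i-u|\,du
=\tau_i\log\tau_i+(1-\tau_i)\log(1-\tau_i)<0 .
\]
Hence the numbers $\Lambda(x^jf)=\sum_i\alpha_i^jf(\alpha_i)$, for $0\leq j<c$, tend to zero. They are integers by Lemma~\ref{lem schw}, so they eventually vanish. The Vandermonde matrix of the distinct $\alpha_i$ is invertible, so $f(\alpha_i)=0$ for all $i$. The roots of $f$ are integers, a contradiction.

\medskip\noindent\emph{Case 3: $c\leq3$.}
We argue with power residues; compare \cite[Section~3]{EFG08} for $c=2$. Let $q\leq m/3$ be a prime and put $f=(x^q-x)/q$. Lemma~\ref{lem schw}, applied to $f,f^2,\ldots,f^c$, gives
\[
\prod_{i=1}^c\bigl(1+f(\alpha_i)z\bigr)\equiv\prod_l\bigl(1+f(l)z\bigr)^{\nu_l}\pmod{z^{c+1}}.
\]
So the $f(\alpha_i)$ are algebraic integers, that is, $\alpha_i^q\equiv\alpha_i\pmod q$ for all $i$.

Suppose that some $\alpha_i$ is irrational. Its minimal polynomial has degree $2$ or $3$ and discriminant $\Delta$ with $|\Delta|\leq(8n)^6$. By the congruence above, every prime $q\leq m/3$ not dividing $\Delta$ splits completely in the splitting field. This field contains a quadratic or a cyclic cubic field whose conductor divides $\Delta$. So there is a non-trivial Dirichlet character modulo $|\Delta|$ with value $0$ or $1$ at every prime $q\leq m/3$.

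On the other hand, by the Burgess--Norton bound, a non-trivial character modulo $M$ takes a value different from $0$ and $1$ at some prime of size $O_\varepsilon(M^{1/(4\sqrt e)+\varepsilon})$; see \cite[Theorem~1.30]{Nor98} or \cite[Theorem~1.1]{Pol17}. Since $6/(4\sqrt e)<1$, this is a contradiction for $n$ large.
\end{proof}

\section{Multisecant lines and singularities of the equations}\label{sec secants}

We now assume $n\geq n_0$ and let $a_1,\ldots,a_c$ be as in Proposition~\ref{prop chern}. A sequence of forms $F_1,\ldots,F_j$ vanishing on $X$ is \emph{admissible} if their differentials are independent at every point of $X$ and, after reordering the $a_i$, their degrees are $a_1,\ldots,a_j$. The empty sequence is admissible.

Fix an admissible sequence, and let $Y\subseteq\PP^n$ be the scheme that it defines. It is smooth of codimension $j$ along $X$. Each of its components has dimension at least $r\geq c$, and so meets $X$. Thus $Y$ is an irreducible and generically reduced complete intersection, hence a variety. It may be singular away from $X$.

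Put $b=c-j$ and let $\N'$ be the normal bundle of $X$ in $Y$, which has rank $b$. Since $c(\N)=c(\N')\prod_{i\leq j}(1+a_ih)$, Proposition~\ref{prop chern} gives
\begin{equation}\label{eq relative}
\deg(c_i(\N')\cap[T])=\sigma_i(a_{j+1},\ldots,a_c)\deg T\qquad(\deg T\leq d^{4n},\ i\leq\dim T).
\end{equation}
A form $F$ of degree $k$ vanishing on $X$ induces a section of $\N'^\vee(k)$, whose zero locus we denote by $\Sigma(F)\subseteq X$. It consists of the points at which $dF$ depends linearly on $dF_1,\ldots,dF_j$.

\begin{lemma}\label{lem secants}
Assume $b\geq2$ and put $k=\min\{a_{j+1},\ldots,a_c\}$. Let $F$ be a form of degree $k$ that vanishes on $X$ but not on $Y$. Then every component of $\Sigma(F)$ has codimension at least $(d-k)(b-1)$ in $X$.
\end{lemma}

\begin{proof}
Put $w=\sum_{i\leq j}(a_i-1)$. By \eqref{eq hyp},
\[
r+1-w-(k-1)(b-1)=n-\sum_{i\leq j}a_i-k(b-1)\geq(d-k)(b-1).
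\]
So it suffices to derive a contradiction from the existence of a component $T$ of $\Sigma(F)$ with
\[
\dim T\geq w+(k-1)(b-1).
\]
Fix $p\in Y$ with $F(p)\neq0$; then $p\notin X$. We shall construct a $k$-secant line of $X$ that lies in $Y$, passes through $p$ and meets $T$.

To use \eqref{eq relative} we have to keep track of degrees. We use B\'ezout's inequality in the following form. Let $H$ be a globally generated class on a projective variety $V$, and let $V'$ be a component of codimension $u$ of an intersection of divisors with classes $tH$, $t\leq d$. Then $\deg_HV'\leq d^{\,u}\deg_HV$. In an affine chart, $\Sigma(F)$ is the projection of
\[
\Bigl\{(x,y)\in\mathbb{A}^n\times\mathbb{A}^j:\ x\in X,\ dF(x)=\sum y_i\,dF_i(x)\Bigr\},
\]
which is defined by equations of degree at most $d$. Hence $\deg T\leq d^{2n}$.

\smallskip\noindent\emph{Families of secant lines.}
Let $\PP^{n-1}$ be the space of lines through $p$. Let $B$ be a projective variety with a finite morphism to $\PP^{n-1}$, let $\cP\to B$ be the induced family of lines, and let $g:\cP\to\PP^n$ be the natural map. We call $B$, together with sections $S_1,\ldots,S_i\subset\cP$, an \emph{$i$-secant family} if:
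\begin{itemize}
\item $g(\cP)\subseteq Y$ and $g(S_1)\subseteq T$;
\item the Cartier divisor $S=S_1+\dots+S_i$ is a subscheme of $g^{-1}(X)$.
\end{itemize}
The sections need not be distinct.

Let $H=g^*h$, let $L$ be the pull-back of the hyperplane class of $\PP^{n-1}$, and let $S_0$ be the section contracted to $p$. Then $H\sim L+S_0$, so $H$ and $L$ agree on subvarieties disjoint from $S_0$. For $l\geq1$, the class $S_l-H$ comes from $B$ and is trivial on $S_0$, so $S_l\sim H$. We put $\deg B=\int_BL^{\dim B}=\int_{\cP}H^{\dim B+1}$.

We claim that for $1\leq i\leq k$ there is an $i$-secant family $B_i$ with
\begin{equation}\label{eq family}
\dim B_i\geq(k-i)(b-1),\qquad \deg B_i\leq d^{\,2n+\dim T-\dim B_i+i-1}.
\end{equation}
Note that the last bound is at most $d^{4n}$, since $k\leq d\leq n$.

For $x\in X$, the line $\langle p,x\rangle$ lies in $Y$ exactly when the coefficients of $t,\ldots,t^{a_l-1}$ in $F_l(p+tx)$ vanish for all $l\leq j$. These are $w$ homogeneous equations in $x$, of degree less than $d$. We take for $B_1$ a component of their zero locus in $T$, with the tautological section.

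Suppose now that $B=B_i$ has been constructed and $i<k$. Write
\[
\I_{X/Y}\cdot\O_{\cP}=\O_{\cP}(-S)\cdot\mathcal J .
\]
The ideal $\mathcal J$ is locally generated by $b$ elements, and $\mathcal J((d-i)H)$ is globally generated. Its zero scheme $V(\mathcal J)$ misses $S_0$, so it is finite over $B$.

Assume for the moment that $V(\mathcal J)\neq\emptyset$, and let $B_{i+1}$ be one of its components, with the reduced structure. Then
\[
\dim B_{i+1}\geq\dim B+1-b,\qquad \deg B_{i+1}\leq d^{\,\dim B+1-\dim B_{i+1}}\deg B .
\]
Pull the family back to $B_{i+1}$ and let $S_{i+1}$ be the tautological section. The pull-back of $\mathcal J$ vanishes on $S_{i+1}$. So we obtain an $(i+1)$-secant family satisfying \eqref{eq family}.

\smallskip\noindent\emph{The scheme $V(\mathcal J)$ is not empty.}
Suppose that it is, so that $g^{-1}(X)=S$ as schemes. This persists if we replace $B$ by a component of a general linear section. We may therefore assume $\dim B=b-1$, still with $\deg B\leq d^{4n}$. Put
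\[
Q(t)=\prod_{l>j}(a_l-t).
\]
The inclusion $X\subset Y$ is a regular embedding of codimension $b$. We compute the degree of the zero-cycle $X\cdot_Y\cP$ in two ways.

By \cite[Section~19.2]{Ful84} it equals $\int_{\cP}g^*v$, where $v\in H^{2b}(Y,\mathbb{Q})$ is the orientation class of $X$, which satisfies $v\cap[Y]=[X]$. We have $2b<\dim Y$. The Lefschetz theorem holds for singular complete intersections and gives $H^{2b}(Y,\mathbb{Q})=\mathbb{Q}h^b$. Hence $v=(\deg X/\deg Y)h^b=Q(0)h^b$, and
\[
\deg(X\cdot_Y\cP)=Q(0)\deg B .
\]
On the other hand, $S\sim iH$, so \cite[Proposition~6.1(a)]{Ful84} gives
\[
\deg(X\cdot_Y\cP)=\sum_{l=1}^i\int_{S_l}\frac{g^*c(\N')}{1+iH}.
\]
Each $g_*[S_l]$ is an effective cycle on $X$ of dimension $b-1$ and degree $\deg B$. By \eqref{eq relative}, the sum equals
\[
i\deg B\sum_{t=0}^{b-1}(-i)^t\sigma_{b-1-t}(a_{j+1},\ldots,a_c)=\bigl(Q(0)-Q(i)\bigr)\deg B .
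\]
Thus $Q(i)=0$. This is impossible because $i<k$, and the claim follows.

\smallskip\noindent\emph{Conclusion.}
Let $\ell\subseteq Y$ be a line of the family $B_k$. The finite scheme $\ell\cap X$ has length at least $k$ and contains a point $x\in T$. Since $x\in\Sigma(F)$, a local equation of $F|_Y$ lies in $\mathfrak m_x\I_{X/Y,x}$. So the order of $F|_\ell$ at $x$ exceeds the length of $\ell\cap X$ at $x$. It follows that $F|_\ell$ has at least $k+1$ zeros, and hence vanishes identically. This contradicts $F(p)\neq0$.
\end{proof}

\section{Complete intersections and non-quadratic transformations}\label{sec proofs}

\begin{proof}[Proof of Theorem~\ref{thm ci}]
We may assume $c\geq2$, so that \eqref{eq hyp} holds. Let $n_0$ be as in Proposition~\ref{prop chern}. Choose an admissible sequence $F_1,\ldots,F_j$ of maximal length, and keep the notation of Section~\ref{sec secants}. If $b=0$, then $X=Y$ and we are done. Assume $b\geq1$. By \eqref{eq relative}, for every integer $t$ we have
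\begin{equation}\label{eq top}
\deg c_b(\N'^\vee(t))=\deg X\cdot\prod_{i>j}(t-a_i).
\end{equation}

The forms of degree $d$ through $X$ generate $\N'^\vee(d)$. For a general such form $F$, the locus $\Sigma(F)$ is therefore empty or of pure codimension $b$, and it represents $c_b(\N'^\vee(d))$. If $a_i=d$ for some $i>j$, then $\Sigma(F)=\emptyset$ by \eqref{eq top}, contrary to maximality. Hence
\begin{equation}\label{eq less}
a_i\leq d-1\qquad\text{for all }i>j.
\end{equation}

Let $k$ be the least of $a_{j+1},\ldots,a_c$, and let $\mu$ be the number of times that it occurs among them. Then
\[
\sum_{i=1}^ca_i-n-1\leq k+d(c-1)-n-1<k .
\]
By Kodaira vanishing, $\O_X(k)$ has no higher cohomology. The same holds on a smooth complete intersection $X_0$ of type $(a_1,\ldots,a_c)$. By Proposition~\ref{prop chern}(ii) and the Hilbert series of complete intersections,
\[
h^0(\O_X(k))=h^0(\O_{X_0}(k))=h^0(\O_Y(k))-\mu .
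\]
So there is a $\mu$-dimensional space $U$ of forms of degree $k$ whose non-zero elements vanish on $X$ but not on $Y$.

If $b=1$, take $0\neq F\in U$. The complete intersection $Y\cap V(F)$ contains $X$ and has the same dimension and degree. So it equals $X$, and we are done.

It remains to exclude $b\geq2$. Let $0\neq F\in U$. By maximality, $\Sigma(F)\neq\emptyset$. It cannot have pure codimension $b$, because \eqref{eq top} vanishes for $t=k$. So it has a component of codimension at most $b-1$. Lemma~\ref{lem secants} and \eqref{eq less} now give
\begin{equation}\label{eq border}
a_{j+1}=\dots=a_c=k=d-1,\qquad \mu=b,\qquad \operatorname{codim}_X\Sigma(F)=b-1\quad(0\neq F\in U).
\end{equation}

Consider the map of vector bundles of rank $b$
\[
\phi:U\otimes\O_X\longrightarrow\N'^\vee(d-1),
\]
and let $\rho$ be its generic rank. Both bundles have trivial determinant. If $\rho=b$, then $\phi$ is an isomorphism, which contradicts $\Sigma(F)\neq\emptyset$. So $\rho<b$, and the set
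\[
\{(x,[F])\in X\times\PP^{b-1}:\ x\in\Sigma(F)\}
\]
has a component of dimension $r+b-\rho-1$. Some fibre over $\PP^{b-1}$ then has dimension at least $r-\rho$. By \eqref{eq border}, $\rho=b-1$.

The kernel of $\phi$ is thus reflexive of rank one, so it is $\O_X(-t)$ for some $t\geq0$. If $t=0$, then $\Sigma(F)=X$ for some non-zero $F\in U$, contrary to \eqref{eq border}. Hence $t\geq1$.

Let $\mathcal C$ be the cokernel of $\phi$ modulo torsion. It has rank one, and $c_1(\mathcal C)=-t'h$ with $t'\geq t\geq1$. The sheaf $\mathcal C(1)$ is a quotient of $\N'^\vee(d)$, so it is globally generated. It is also a non-zero subsheaf of $\O_X(1-t')$. This forces $\mathcal C(1)\simeq\O_X$. Therefore $\N'^\vee(d)$ has a trivial quotient line bundle, and its top Chern class vanishes. But by \eqref{eq top} and \eqref{eq border}, this class has degree $\deg X$. This contradiction completes the proof.
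\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm special}]
Let $\varphi$ be special of type $(d_1,d_2)$ with $d_1\geq3$. If $n\geq n_0$, then $\B$ is a complete intersection by \eqref{eq fano} and Theorem~\ref{thm ci}. This contradicts Lemma~\ref{lem not ci}. So $n<n_0$, and $d_1\leq n$ by \eqref{eq fano}.

Up to a projectivity of $\PP^N$, the map $\varphi$ is determined by a linear subspace of $H^0(\O_{\PP^n}(d_1))$. All the non-quadratic special transformations are therefore parametrized by points of finitely many Grassmannians.
\end{proof}

In particular, only finitely many multidegrees, and finitely many deformation types of base loci, occur for non-quadratic special birational transformations. Theorem~\ref{thm ci} also applies to the other Mori contractions of a blow-up of $\PP^n$, whether they are of fibre type, divisorial or small.

\begin{corollary}
Let $\varphi:\PP^n\dashrightarrow\PP^N$, $n\geq n_0$, be a rational map defined by forms of degree $d\geq3$ without common factor, whose base scheme $X$ is smooth and connected. Suppose that the induced morphism $\mathrm{Bl}_X\PP^n\to\PP^N$ contracts a curve of negative canonical degree. Then $X$ is a complete intersection.
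\end{corollary}

\begin{proof}
Let $c$ be the codimension of $X$. The anticanonical class of the blow-up is
\[
(c-1)(dH-E)+\bigl(n+1-d(c-1)\bigr)H .
\]
The first summand has degree zero on the contracted curve, and $H$ is nef. So $n\geq d(c-1)$, and Theorem~\ref{thm ci} applies.
\end{proof}

\section{Examples}\label{sec examples}

The following classical examples show that the hypotheses on $d$ and on $n$ cannot be dropped.

\begin{example}
For $c\geq2$, the Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}$ has codimension $c$, is cut out by quadrics, and is not a complete intersection. It satisfies $n\geq2(c-1)$, so Theorem~\ref{thm ci} fails for $d=2$ in arbitrarily high dimension. Placed in a hyperplane of $\PP^{2c+2}$, it is the base locus of a special transformation of type $(2,1)$ onto the Grassmannian $\mathbb{G}(1,c+2)$; see \cite{Sem31,FH18}. So the quadratic special transformations are unbounded.
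\end{example}

\begin{example}
The $8\times8$ Pfaffians of a general $9\times9$ skew-symmetric matrix of linear forms on $\PP^8$ cut out a smooth fivefold which is not a complete intersection. Here $d=4$, $c=3$ and $n=d(c-1)$. The spinor variety $\mathbb{S}^{10}\subset\PP^{15}$ satisfies \eqref{eq hyp} with $d=3$ and is not a complete intersection either. So the constant in Theorem~\ref{thm ci} is at least $16$.
\end{example}

\end{document}
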